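\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\DDelta}{\boldsymbol{\Delta}}
\newcommand{\sS}{\mathbf{s}\mathcal{S}}
\newcommand{\Cat}{\mathbf{Cat}_\infty}
\newcommand{\Culf}{\mathbf{Culf}}
\newcommand{\Cons}{\mathbf{Cons}}
\newcommand{\Constr}{\mathbf{Constr}}
\newcommand{\RFib}{\mathbf{RFib}}
\newcommand{\RInit}{\mathbf{RInit}}
\newcommand{\Shp}{\mathbf{Sharp}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\PSh}{\mathbf{PrSh}}
\newcommand{\op}{^{\mathrm{op}}}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
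\DeclareMathOperator*{\colim}{colim}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheoremstyle{para}{8pt}{8pt}{}{}{\bfseries}{.}{5pt}{\thmnumber{#2}\thmnote{.\ #3}}
\theoremstyle{para}
\newtheorem{blanko}[lemma]{}

\begin{document}

\title{Edgewise subdivision beyond culf maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18N45, 18N50, 18N60}

\begin{abstract}
Hackney and Kock proved that edgewise subdivision identifies the culf maps over a simplicial space $X$ with the right fibrations over $\Sd X$. We enlarge this equivalence in two ways, and show that both are optimal. First, their adjunction is an equivalence on all conservative maps over $X$, and on no others. Second, once $\Sd X$ is replaced by the $\infty$-category it generates, the equivalence extends from right fibrations to all right initial fibrations, which include the cartesian fibrations, and to no larger class stable under base change. For functors of $\infty$-categories, the role of the culf condition is then played by exponentiability. Over the point, the second result says that the cospan construction embeds $\infty$-categories fully faithfully into simplicial spaces. It follows that every presheaf $\infty$-topos is the $\infty$-category of culf maps over some simplicial space.
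\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Background}

\begin{blanko}[Culf maps]
A map of simplicial spaces is \emph{culf} \cite{GKT1} if it is cartesian on the endpoint-preserving (\emph{active}) maps of $\DDelta$. The name records two properties. The map is \emph{conservative}, that is, cartesian on all degeneracies, and it has unique lifting of factorizations, that is, it is cartesian on inner faces. Culf maps between decomposition spaces (the $2$-Segal spaces of \cite{DK}) induce homomorphisms of incidence coalgebras. A functor of $\infty$-categories is culf exactly when it is conservative and exponentiable.
\end{blanko}

\begin{blanko}[The Hackney--Kock theorem]
Let $Q\colon\DDelta\to\DDelta$ be the functor $[n]\mapsto[n]\op\star[n]$. Restriction along $Q$ is Segal's \emph{edgewise subdivision} $\Sd=Q^*$ \cite{Segal}, which sends an $\infty$-category to its twisted arrow $\infty$-category. The main theorem of Hackney and Kock \cite[Theorems 7.1 and 8.12]{HK} is that, for every simplicial space $X$, the adjunction
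\begin{equation}\label{eq:adj}
\Sd_X\colon\sS_{/X}\rightleftarrows\sS_{/\Sd X}: G_X
\end{equation}
obtained by slicing $Q^*\dashv Q_*$ restricts to an equivalence
\begin{equation}\label{eq:HK}
\Culf(X)\simeq\RFib(\Sd X)
\end{equation}
between culf maps and right fibrations. For discrete decomposition spaces, \eqref{eq:HK} is due to Kock and Spivak \cite{KS}. The question addressed here is how far the two sides of \eqref{eq:HK} can be enlarged.
\end{blanko}

\begin{blanko}[Cospans]
Write $LK$ for the $\infty$-category generated by a simplicial space $K$, and put
\[
T=L\circ\Sd\colon\sS\longrightarrow\Cat .
\]
Right fibrations over $\Sd X$ and over $TX$ are the same thing. If $X$ is an $\infty$-category, or a Rezk complete decomposition space, then $TX=\Sd X$. The right adjoint $R$ of $T$ is the \emph{cospan construction}: the vertices of $RC$ are the objects of $C$, its edges are the cospans in $C$, and in general $(RC)_n=\Map(\Sd\Delta^n,C)$. No square is required to be a pushout, and $C$ need not have pushouts.
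\end{blanko}

\begin{blanko}[Right initial fibrations]
Right fibrations are conservative. Ayala and Francis \cite{AF} introduced a non-conservative counterpart: a functor $q\colon E\to B$ is a \emph{right initial fibration} if it is exponentiable and all the functors $E_{/e}\to B_{/qe}$ have weakly contractible fibers. Every cartesian fibration is right initial, and the conservative right initial fibrations are the right fibrations.
\end{blanko}

\subsection*{Contributions of this paper}

We first find the exact range on which \eqref{eq:adj} is an equivalence.

\begin{introthm}[Theorem~\ref{thm:cons}]\label{A}
For every simplicial space $X$, the unit of \eqref{eq:adj} is invertible at $p\colon Y\to X$ if and only if $p$ is conservative. The largest equivalence contained in \eqref{eq:adj} is
\[
\Cons(X)\simeq\Constr(\Sd X).
\]
\end{introthm}

A map to $\Sd X$ is \emph{constructible} if its fiber over a simplex of the subdivision depends only on the face of $X$ which that simplex spans; see \ref{def:constr}.

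Our main theorem removes conservativity. Call a simplicial map a \emph{$T$-equivalence} if $T$ inverts it. Call $p\colon Y\to X$ \emph{sharp} if $T$ preserves every pullback of $p$, and a \emph{covering} if it is moreover right orthogonal to the $T$-equivalences. These span full subcategories $\Cov(X)\subset\Shp(X)\subset\sS_{/X}$. Let $\RInit(B)\subset(\Cat)_{/B}$ be the full subcategory of right initial fibrations.

\begin{introthm}[Theorems~\ref{thm:main} and \ref{thm:optimal}]\label{B}
For every simplicial space $X$, the functor $T$ induces a reflective localization $\Shp(X)\to\RInit(TX)$, which restricts to an equivalence
\[
\Cov(X)\simeq\RInit(TX)
\]
with inverse $E\mapsto X\times_{RTX}RE$. Restricting to the conservative maps on both sides gives \eqref{eq:HK}.

Moreover, a functor $E\to TX$ is a right initial fibration if and only if the canonical functor $T(X'\times_{RTX}RE)\to TX'\times_{TX}E$ is an equivalence for every $X'\to X$.
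\end{introthm}

In particular, the cartesian fibrations over $TX$, with all functors over $TX$ between them, form a full subcategory of $\sS_{/X}$.

Sharp maps and coverings are defined in terms of $T$, and we do not give an explicit list of lifting conditions for them. For Rezk complete decomposition spaces, sharpness has a concrete meaning. Recall that $p$ is culf exactly when it induces equivalences $I(f)\to I(pf)$ on all factorization intervals \cite[Lemma 3.9]{HK}.

\begin{introthm}[Theorem~\ref{thm:decomp}]\label{C}
A map $p$ of Rezk complete decomposition spaces is sharp if and only if all the functors $I(f)\to I(pf)$ have weakly contractible fibers, if and only if $\Sd(p)$ is a right initial fibration. In particular, a functor of $\infty$-categories is sharp if and only if it is exponentiable.
\end{introthm}

For $X=\Delta^0$ the equivalence \eqref{eq:HK} is the identity of the $\infty$-category of spaces, whereas Theorem~\ref{B} gives the following.

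\begin{introthm}[Corollary~\ref{cor:global}]\label{D}
The cospan construction $R\colon\Cat\to\sS$ is fully faithful. The $\infty$-categories of the form $\Culf(X)$ are exactly the presheaf $\infty$-toposes.
\end{introthm}

Theorem~\ref{A} reduces by descent to $X=\Delta^n$, where it follows from the fact that $\Sd\Delta^n$ triangulates the simplex. For Theorem~\ref{B} we start from the lemma of Hackney and Kock that the counit of $Q^*\dashv Q_*$ is cartesian on right fibrations \cite[Lemma 8.8]{HK}. It says that certain spaces of lifts are contractible, and this fails for right initial fibrations. We prove instead that the $\infty$-categories of lifts are weakly contractible (Proposition~\ref{prop:lifts}), and that $L$ cannot distinguish the spaces of lifts from the classifying spaces of these $\infty$-categories (Lemma~\ref{lem:swallow}). A separate argument shows that $T$ sends sharp maps to right initial fibrations (Proposition~\ref{prop:sharp}), and this also yields optimality.

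\subsection*{Motivation and related work}

\begin{blanko}[Spans and cospans]
The adjunction between twisted arrows and cospans is developed for simplicial sets by Lurie \cite[Tag 03KV]{Kerodon}. The closest precedent we know for Theorem~\ref{D} is the universal property of the bicategory of spans with respect to normal oplax functors, proved by Dawson, Par\'e and Pronk \cite{DPP} for ordinary categories with pullbacks. Two recent papers treat neighboring adjunctions. Raptis and Steimle \cite{RS} relate spans to squares in the setting of double $\infty$-categories, and Hackney, Kock and Steinebrunner \cite{HKS} compare culf and conservative maps under left Kan extension from the inert and contractive maps.
\end{blanko}

\begin{blanko}[Sources of the methods]
Lemma~\ref{lem:swallow} is modeled on Waldhausen's swallowing lemma \cite[Lemma 1.6.5]{Wald}. The removal of elements one at a time in Section~\ref{sec:lifts} is the dismantling of lattices \cite{Rival}. Lemma~\ref{lem:simplex} uses the principle that a smooth or proper functor with weakly contractible fibers is a localization \cite[\S7.1]{Cis}. Sharp maps are named after the analogous notion in \cite{RezkSharp}. The formal part of the proof of Theorem~\ref{thm:main} follows the theory of semi-left-exact reflections, as in \cite{CHK} and the appendix to \cite{HK}.
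\end{blanko}

\section{The two adjunctions}

\begin{blanko}[Conventions and setting]\label{conv}
All limits, colimits and fibers are the homotopy invariant ones. We identify $\Cat$ with the full subcategory of complete Segal spaces in $\sS=\PSh(\DDelta)$. The reflection is $L$, and it preserves finite products. Posets are regarded as $\infty$-categories, and subposets are full. A functor is a \emph{weak equivalence} if it induces an equivalence of classifying spaces. Two standard facts will be used several times.
\begin{enumerate}
\item[(W)] A poset $A$ with an element $z$ comparable to all others is the pushout of $A_{\le z}$ and $A_{\ge z}$ along $\{z\}$ in $\Cat$ \cite[2.1.2.3]{HTT}.
\item[(F)] A map of (co)cartesian fibrations over a common base, which preserves (co)cartesian arrows and is a weak equivalence on fibers, is a weak equivalence \cite[3.3.4.3]{HTT}.
\end{enumerate}
\end{blanko}

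\begin{blanko}[Exponentiable functors]\label{exp}
A functor $q\colon E\to B$ is \emph{exponentiable} if base change along it preserves colimits of $\infty$-categories. These functors are stable under composition, base change and opposites, and include all (co)cartesian fibrations \cite{AF}.

For $F\to[2]$ and an arrow $a\to c$ over $0<2$, call $(F_1)_{a//c}$ the $\infty$-category of \emph{lifted factorizations}. All of these are weakly contractible if and only if $F_{01}\amalg_{F_1}F_{12}\to F$ is an equivalence \cite[B.3.2]{HA}. The Conduch\'e criterion \cite{AF} says that $q$ is exponentiable if and only if this holds for its base change along every $[2]\to B$.
\end{blanko}

\begin{lemma}\label{lem:L}
Let $K$ be a simplicial space.
\begin{enumerate}
\item[(a)] If $E\to B$ is exponentiable and $K\to B$ is a simplicial map, then $L(K\times_BE)\simeq LK\times_BE$.
\item[(b)] Base change along $K\to LK$ is an equivalence $\RFib(LK)\simeq\RFib(K)$.
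\item[(c)] Every object of $LK$ is equivalent to a vertex of $K$, and every arrow of $LK$ between vertices is the composite of a nonempty string of edges of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are clear for simplices. Both sides of (a) preserve colimits in $K\in\sS_{/B}$. Both sides of (b) take colimits to limits: the first by straightening, and the second by descent in $\sS$, since a map is a right fibration as soon as its base changes to simplices are.

For (c), construct the Segal reflection of $K$ by attaching cells along spine inclusions and their iterated codiagonals. This does not change $K_0$, and each new edge is a composite of earlier ones. The subsequent completion is fully faithful and essentially surjective \cite[Theorem 7.7]{Rezk}.
\end{proof}

\begin{blanko}[Segments]\label{segments}
For an $\infty$-category $C$ we also write $\Tw C$ for $\Sd C$. Thus $\Tw[n]$ is the poset of \emph{segments} $(i,j)$, $0\le i\le j\le n$, ordered by inclusion. Write
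\[
Q[k]=\{k'<\dots<0'<0<\dots<k\},\qquad J_k=\Tw(Q[k]).
\]
A segment in $J_k$ is \emph{mixed} if it has the form $(i',j)$. Put $|i'|=|i|=i$. There are monotone maps, natural in $[k]$,
\begin{align*}
\eta_k\colon[k]&\to J_k,& i&\mapsto(i',i),\\
\rho_k\colon J_k&\to[k],& (a,b)&\mapsto\max(|a|,|b|),
\end{align*}
and $\rho_k\eta_k=\id$. The first is the unit of $Q_!\dashv Q^*$ at $\Delta^k$. For $M=Q^*Q_*$ we have $(MZ)_k=\Map(J_k,Z)$, and the counit $MZ\to Z$ is restriction along $\eta_k$ \cite[Lemmas 8.1 and 8.5]{HK}.
\end{blanko}

\begin{blanko}[Slicing]\label{slicing}
The right adjoint in \eqref{eq:adj} is $G_XW=X\times_{Q_*\Sd X}Q_*W$. Since $R$ is the restriction of $Q_*$ to $\Cat$, slicing $T\dashv R$ gives an adjunction
\begin{equation}\label{eq:adjT}
T_X\colon\sS_{/X}\rightleftarrows(\Cat)_{/TX}:R_X
\end{equation}
in which
\[
R_XE=X\times_{RTX}RE\simeq G_X(\Sd X\times_{TX}E).
\]
The right adjoints commute with base change: for $X'\to X$ we have
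\begin{equation}\label{eq:bc}
R_{X'}(TX'\times_{TX}E)\simeq X'\times_{RTX}RE\simeq X'\times_XR_XE .
\end{equation}
\end{blanko}

\section{Conservative maps and constructible maps}

\begin{blanko}[Constructible maps]\label{def:constr}
The \emph{support} of a simplex $c\colon[l]\to\Tw[n]$ is the set of endpoints of the segments $c(0),\dots,c(l)$. Equivalently, it is the image of the transpose $Q[l]\to[n]$.

A simplicial space over $\Tw[n]$ is a presheaf on $\DDelta_{/\Tw[n]}$. We call it \emph{constructible} if it inverts every morphism between simplices of equal support. This property is stable under base change along the maps $\Tw[n']\to\Tw[n]$ induced from $\DDelta$. A map $W\to\Sd X$ is \emph{constructible} if its base change along $\Sd(x)$ is so for every $x\colon\Delta^n\to X$. The notion depends on $X$, and not only on $\Sd X$. Let $\Constr(\Sd X)\subset\sS_{/\Sd X}$ and $\Cons(X)\subset\sS_{/X}$ be the full subcategories of constructible and of conservative maps.
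\end{blanko}

Let $\Sub_n$ be the poset of nonempty subsets of $[n]$, and let $\Ch_n$ be the poset of nonempty chains in $\Tw[n]$. Support is a surjective monotone map $\supp\colon\Ch_n\to\Sub_n$.

\begin{lemma}\label{lem:star}
Let $S\in\Sub_n$, and let $c$ be a possibly empty chain with support contained in $S$. The poset $V$ of chains $d\supset c$ with support equal to $S$ is weakly contractible.
\end{lemma}

\begin{proof}
We may assume $S=[n]$. Send $(i,j)$ to the midpoint of the vertices $i$ and $j$, and extend affinely over simplices. This identifies the geometric realization of $\Tw[n]$ with the geometric $n$-simplex \cite[Appendix 1]{Segal}, and the open cell of a chain $d$ lies in the open face $\supp(d)$. The union $U$ of the open cells indexed by $V$ is therefore the intersection of the open star of $c$ with the interior of the $n$-simplex.

Topologize $V$ by taking the up-sets to be open. The evident map $U\to V$ is continuous, and the preimage of $V_{\ge d}$ is the open star of $d$, which is contractible. By \cite[Theorems 2 and 6]{McCord}, $U$ has the weak homotopy type of the nerve of $V$.

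If $c$ is empty, $U$ is convex. Otherwise choose $z$ in the open cell of $c$. The homotheties with center $z$ and ratio in $(0,1]$ map $U$ into itself. For small ratio they map it into the intersection of a small ball around $z$ with the interior of the simplex, which is a convex subset of $U$. So $U$ is contractible.
\end{proof}

\begin{lemma}\label{lem:simplex}
Edgewise subdivision is an equivalence $\Cons(\Delta^n)\to\Constr(\Sd\Delta^n)$.
\end{lemma}

\begin{proof}
Taking images gives reflective localizations $\im\colon\DDelta_{/[n]}\to\Sub_n$ and $\im\colon\DDelta_{/\Tw[n]}\to\Ch_n$, whose units are surjections and which invert all surjections. Hence $\Cons(\Delta^n)\simeq\PSh(\Sub_n)$, and $\Constr(\Sd\Delta^n)$ consists of the presheaves on $\Ch_n$ which invert the inclusions of chains of equal support. Subdivision is restriction along the transposition functor $\DDelta_{/\Tw[n]}\to\DDelta_{/[n]}$, so on conservative maps it is $\supp^*$.

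Let $W$ be a constructible presheaf on $\Ch_n$. The value $(\supp_*W)(S)$ of the right Kan extension is the limit of $W$ over the chains with support contained in $S$. By Lemma~\ref{lem:star}, the chains with support equal to $S$ form a final and weakly contractible subposet of these. As $W$ inverts all arrows of that subposet, the counit $\supp^*\supp_*W\to W$ is invertible. Every presheaf in the image of $\supp^*$ is constructible, and $\supp^*$ is conservative because $\supp$ is surjective. A triangle identity now shows that the unit is invertible too.
\end{proof}

\begin{theorem}[Theorem~\ref{A}]\label{thm:cons}
The unit of \eqref{eq:adj} is invertible exactly at the conservative maps, and the counit exactly at the constructible maps. In particular $\Sd_X$ restricts to an equivalence $\Cons(X)\simeq\Constr(\Sd X)$.
\end{theorem}

\begin{proof}
The functor $\Sd$ preserves colimits and pullbacks. By descent, $\Sd_X$ is therefore the limit of the functors $\Sd_{\Delta^n}$ over all $\Delta^n\to X$. Conservativity and constructibility are both tested over these simplices, so Lemma~\ref{lem:simplex} gives the stated equivalence.

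On the fibers over $x\in X_n$, the unit at $p\colon Y\to X$ is
\[
\Map_{/X}(\Delta^n,Y)\longrightarrow\Map_{/\Sd X}(\Sd\Delta^n,\Sd Y)\simeq\Map_{/X}(Q_!\Tw[n],Y).
\]
If $p$ is conservative, this is an equivalence, by the full faithfulness in Lemma~\ref{lem:simplex} applied to $\Delta^n$ and $\Delta^n\times_XY$.

Conversely, if the unit is invertible, then $p$ is right orthogonal to all the counit maps $\varepsilon_n\colon Q_!\Tw[n]\to\Delta^n$. It suffices to show that each codegeneracy $s^i\colon\Delta^{n+1}\to\Delta^n$ is a retract of $\varepsilon_n$. Let $t\colon\Tw[n]\to\Tw[n+1]$ send a segment to its full preimage under $s^i$. This is a section of $\Tw(s^i)$, so its transpose $\bar t\colon Q_!\Tw[n]\to\Delta^{n+1}$ satisfies $s^i\bar t=\varepsilon_n$. Choose a maximal chain $c\colon[n]\to\Tw[n]$ starting at $(i,i)$. Since $c$ has support $[n]$ and $t(i,i)=(i,i+1)$, the chain $tc$ has support $[n+1]$. Thus $\bar t\circ Q_!c\colon\Delta^{2n+1}\to\Delta^{n+1}$ is surjective and has a section. Hence $\bar t$ has a section, as required.

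Finally, in any adjunction the objects with invertible counit are, up to equivalence, the images of the objects with invertible unit.
\end{proof}

\begin{blanko}[Recovering the culf case]\label{recover}
A right fibration over $\Tw[n]$ is constructible. Indeed, its fiber over a chain is its fiber over the largest segment of the chain, and that segment is determined by the support. Since $p$ is culf exactly when $\Sd(p)$ is a right fibration \cite[Lemma 5.3]{HK}, Theorem~\ref{thm:cons} restricts to \eqref{eq:HK}. The extension is strict: every monomorphism is conservative, while $\partial\Delta^2\to\Delta^2$ is not culf.
\end{blanko}

\section{Right initial fibrations and categories of lifts}\label{sec:lifts}

Throughout this section, $q\colon E\to B$ is a functor of $\infty$-categories.

\begin{blanko}[Good arrows]\label{good}
For $u\colon b\to b'$ in $B$ and $e\in E_{b'}$, let $E(u,e)$ be the fiber of $E_{/e}\to B_{/b'}$ over $u$. Call $u$ \emph{good} if $E(u,e)$ is weakly contractible for all $e\in E_{b'}$. Equivalently, the inclusion of $E_b$ into the base change of $E$ along $u\colon[1]\to B$ is an initial functor. So $q$ is right initial when it is exponentiable and every arrow of $B$ is good. This property is stable under base change.

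For a cartesian fibration, each $E(u,e)$ has a terminal object. If $q$ is right initial and its fibers are $\infty$-groupoids, then each $E(u,e)$ is a contractible $\infty$-groupoid, and $q$ is a right fibration \cite[Main Theorem 2]{AF}.
\end{blanko}

\begin{blanko}[Lifts]\label{lifts}
Fix a finite poset $A$, a subposet $A_0$, and a commutative square
\[
\begin{tikzcd}
A_0\ar[r]\ar[d,hook]&E\ar[d,"q"]\\
A\ar[r]&B.
\end{tikzcd}
\]
For a subposet $D\subset A$, let $\Lift(D)$ be the fiber, at the restriction of this square, of
\[
\Fun(D,E)\longrightarrow\Fun(D,B)\times_{\Fun(D\cap A_0,B)}\Fun(D\cap A_0,E).
\]
Call $x\in A\smallsetminus A_0$ \emph{removable} if $A_{>x}$ has a least element $x^+$, and $A_{<x}$ is either empty or has a greatest element $x^-$.
\end{blanko}

\begin{lemma}\label{lem:fib}
If $U\subset A$ is an up-set, then $\Lift(A)\to\Lift(U)$ is a cocartesian fibration, whose cocartesian arrows are the transformations invertible outside $U$. Dually, restriction to a down-set $D$ is a cartesian fibration, whose cartesian arrows are the transformations invertible outside $D$.
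\end{lemma}

\begin{proof}
Put $D=A\smallsetminus U$. Like any correspondence, $A$ is the double mapping cylinder of $D\leftarrow N\to U$, where $N$ is its category of sections \cite{AF}. Here $N$ is the poset of pairs $d<u$ in $D\times U$. For any $\infty$-category $C$, this exhibits $\Fun(A,C)$ as the comma $\infty$-category of
\[
\Fun(D,C)\longrightarrow\Fun(N,C)\longleftarrow\Fun(U,C),
\]
and both assertions follow for $\Fun(-,C)$ in place of $\Lift$. The same holds for $A_0$ with its up-set $U\cap A_0$. The functors in the limit defining $\Lift$ preserve the (co)cartesian arrows so described, so the assertions pass to the limit.
\end{proof}

\begin{lemma}\label{lem:remove}
Let $q$ be exponentiable and let $x$ be removable. If $x$ is minimal, assume that the image of $x<x^+$ in $B$ is good. Then restriction $r\colon\Lift(A)\to\Lift(A\smallsetminus x)$ is a weak equivalence.
\end{lemma}

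\begin{proof}
We first compute the fibers of $r$. Put $S=A_{<x}\cup A_{>x}$. Every chain through $x$ lies in $S\cup\{x\}$, so $A$ is the pushout of $A\smallsetminus x$ and $S\cup\{x\}$ along $S$. Apply (W) to $S$ and to $S\cup\{x\}$ at the elements $x^-$ and $x^+$. This gives
\[
A\simeq(A\smallsetminus x)\amalg_{\{x^-<x^+\}}\{x^-<x<x^+\}
\]
in $\Cat$, where $x^-$ is omitted if $x$ is minimal. A fiber of $r$ is therefore an $\infty$-category of lifted factorizations or, if $x$ is minimal, is of the form $E(u,e)$ with $u$ good. In both cases it is weakly contractible.

The functor $r$ need not be a fibration, so a further argument is needed. The set $A\smallsetminus x$ is the disjoint union of $U=A_{>x}$ and $D=A\smallsetminus A_{\ge x}$. These are respectively an up-set and a down-set, both in $A$ and in $A\smallsetminus x$. By Lemma~\ref{lem:fib}, $r$ is a map of cocartesian fibrations over $\Lift(U)$ preserving cocartesian arrows. By (F) it suffices to treat its fiber $r_\psi$ over each $\psi\in\Lift(U)$.

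Arrows that are cartesian over $\Lift(D)$ are invertible on $U$. Hence $r_\psi$ is a map of cartesian fibrations over $\Lift(D)$ preserving cartesian arrows. By (F) again, it suffices to treat its fiber $r_{\chi,\psi}$ over each $\chi\in\Lift(D)$. The target of $r_{\chi,\psi}$ is an $\infty$-groupoid, since $D\cup U=A\smallsetminus x$, and its fibers are fibers of $r$. A functor to an $\infty$-groupoid with weakly contractible fibers is a weak equivalence.
\end{proof}

\begin{cor}\label{cor:good}
Let $q$ be exponentiable, and let $b_0\xrightarrow{u}b_1\xrightarrow{v}b_2$ be arrows of $B$ with $u$ good. Then $v$ is good if and only if $vu$ is good.
\end{cor}

\begin{proof}
Given $e\in E_{b_2}$, take $A=[2]$ and $A_0=\{2\}$. Removing $0$ or $1$ gives weak equivalences $E(v,e)\leftarrow\Lift(A)\to E(vu,e)$.
\end{proof}

\begin{prop}\label{prop:lifts}
Let $q$ be right initial. For every commutative square from $\eta_k\colon[k]\to J_k$ to $q$, the $\infty$-category $\Lift(J_k)$ is weakly contractible.
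\end{prop}

\begin{proof}
Identify $J_k$ with $\Tw[2k+1]$. The image $A_0$ of $\eta_k$ consists of the segments $(a,b)$ with $a+b=2k+1$. Since $\Lift(A_0)$ is a point, it suffices by Lemma~\ref{lem:remove} to reach $A_0$ by deleting removable elements one at a time. For $(a,b)\in A_0$, starting with the largest, we pass from $A_0\cup\Tw\{a,\dots,b\}$ to $A_0\cup\Tw\{a+1,\dots,b-1\}$ by deleting, in this order,
\[
(a,a),\ (a,a+1),\ \dots,\ (a,b-1),\qquad(b,b),\ (b-1,b),\ \dots,\ (a+1,b).
\]
When $x=(a,j)$ is deleted, we have $x^+=(a,j+1)$, and either $j=a$ and $x$ is minimal, or $x^-=(a+1,j)$. When $x=(i,b)$ is deleted, we have $x^+=(i-1,b)$, and either $i=b$ and $x$ is minimal, or $x^-=(i,b-1)$.
\end{proof}

\section{The counit}

\begin{lemma}\label{lem:groupoid}
For a poset $A$, every edge of $RA$ is invertible in $LRA$.
\end{lemma}

\begin{proof}
Write $[a,c,b]$ for the arrow given by the cospan $a\le c\ge b$. The $2$-simplex with vertices $a,b,a$ and all three apexes equal to $c$ shows that $[b,c,a]\circ[a,c,b]\simeq[a,c,a]$. There is also a $2$-simplex with long edge $[a,c,a]$ and both short edges degenerate, so $[a,c,a]\simeq\id_a$. Now exchange $a$ and $b$.
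\end{proof}

\begin{blanko}[Thickening]\label{thick}
Let $q\colon E\to B$ be a functor. By \ref{segments}, a $k$-simplex of $MB\times_BE$ is a commutative square from $\eta_k$ to $q$, and the fiber of
\begin{equation}\label{eq:gap}
ME\longrightarrow MB\times_BE
\end{equation}
over it is the space of diagonal fillers. Fix a simplicial map $K\to MB\times_BE$. For $m\ge0$, let $P^m_k$ be the space of pairs $(\kappa,\phi)$, where $\kappa\in K_k$ and $\phi$ is a diagonal filler of the outer rectangle
\[
\begin{tikzcd}
{[k]\times[m]}\ar[r]\ar[d,"\eta_k\times\id"']&{[k]}\ar[r]\ar[d,"\eta_k"']\ar[dr,phantom,"\kappa"]&E\ar[d,"q"]\\
{J_k\times[m]}\ar[r]&J_k\ar[r]&B.
\end{tikzcd}
\]
The left-hand square is strictly functorial in $[k]$ and $[m]$, so $P$ is a bisimplicial space. The simplicial space $P^0$ is the base change of \eqref{eq:gap} to $K$. The fiber of $P^\bullet_k\to K_k$ over $\kappa$ is the complete Segal space $\Lift(J_k)$ of that square.
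\end{blanko}

The next lemma needs no hypothesis on $q$.

\begin{lemma}\label{lem:swallow}
The degeneracy $\delta\colon P^0\to P^m$ is inverted by $L$.
\end{lemma}

\begin{proof}
Evaluation at $m\in[m]$ is a retraction $\ev_m$ of $\delta$. We construct a homotopy from the identity to $\delta\ev_m$, and then show that it becomes invertible after applying $L$.

For $\ell\colon[k]\to[1]$, define an endomorphism of $J_k\times[m]$ by
\[
h_\ell(t,r)=\begin{cases}(t,r)&\text{if }\ell\rho_k(t)=0,\\(t,m)&\text{if }\ell\rho_k(t)=1.\end{cases}
\]
It is monotone, lies over $J_k$, and preserves the subposet $[k]\times[m]$. So precomposition with $h_\ell$ is an endomorphism of $P^m_k$ over $K_k$. Since $\rho$ is natural, $h_\ell$ is strictly natural in $\ell\in\DDelta_{/[1]}$. These endomorphisms therefore form a simplicial map $H\colon\Delta^1\times P^m\to P^m$, with $H_0=\id$ and $H_1=\delta\ev_m$. Applying $L$ gives a natural transformation $\id\Rightarrow L(\delta\ev_m)$. By Lemma~\ref{lem:L}(c) it remains to show that its component at each vertex $v=(\kappa,\phi)$ is invertible.

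The poset $J_0$ is a cospan with apex $\eta_0(0)$. Collapsing $\{\eta_0(0)\}\times[m]$ to a point in $J_0\times[m]$ gives the poset $C=([m]\amalg[m])^{\triangleright}$, which lies over $J_0$. This is a pushout in $\Cat$, since collapsing the end of the cylinder $[1]\times[m]$ gives $[m]^\triangleright$ \cite[4.2.1.2]{HTT}. So $\phi$ is induced by a filler $\bar\phi\colon C\to E$, under $[0]$ and over $B$.

Let $\Gamma_k$ be the set of monotone maps $g\colon J_k\times[m]\to C$ over $J_0$. Such a map sends $[k]\times[m]$ to the cone point, so $\bar\phi g$ is a filler for the totally degenerate $k$-simplex on $\kappa$. This defines a simplicial map $\Gamma\to P^m$. The edge $H(\Delta^1\times\{v\})$ is the image of the edge
\[
J_1\times[m]\xrightarrow{\ h_{\id}\ }J_1\times[m]\longrightarrow J_0\times[m]\longrightarrow C
\]
of $\Gamma$.

A map $g\in\Gamma_k$ is forced to take the cone point as its value on mixed segments. The other segments form two mutually incomparable copies of $\Tw[k]$, naturally in $[k]$. Thus $g$ amounts to an arbitrary pair of monotone maps $\Tw[k]\times[m]\to[m]$. In other words $\Gamma\cong RA$ for the poset $A=\Fun([m],[m])^2$. By Lemma~\ref{lem:groupoid} our edge is already invertible in $L\Gamma$.
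\end{proof}

\begin{prop}\label{prop:gap}
If $q$ is right initial, then $L$ inverts every base change of \eqref{eq:gap}.
\end{prop}

\begin{proof}
In the notation of \ref{thick}, the fiber of $\colim_mP^m_k\to K_k$ over $\kappa$ is the classifying space of $\Lift(J_k)$. It is contractible by Proposition~\ref{prop:lifts}. Hence $\colim_mP^m\simeq K$, and so $\colim_mLP^m\simeq LK$. By Lemma~\ref{lem:swallow} the simplicial object $LP^\bullet$ is constant. Therefore $LP^0\to LK$ is an equivalence.
\end{proof}

\begin{theorem}\label{thm:counit}
The counit of \eqref{eq:adjT} is invertible at every right initial fibration $E\to TX$.
\end{theorem}

\begin{proof}
Put $B=TX$. As $\Sd$ preserves pullbacks, $\Sd(R_XE)=\Sd X\times_{MB}ME$. The counit is the composite
\[
L(\Sd X\times_{MB}ME)\longrightarrow L(\Sd X\times_BE)\longrightarrow TX\times_BE=E.
\]
The first functor is $L$ applied to a base change of \eqref{eq:gap}, so it is an equivalence by Proposition~\ref{prop:gap}. The second is an equivalence by Lemma~\ref{lem:L}(a).
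\end{proof}

\begin{cor}[Theorem~\ref{D}]\label{cor:global}
The functor $R\colon\Cat\to\sS$ is fully faithful. An $\infty$-category is equivalent to $\Culf(X)$ for some $X$ if and only if it is equivalent to $\PSh(C)$ for some small $\infty$-category $C$.
\end{cor}

\begin{proof}
Every functor $C\to[0]$ is a cartesian fibration, so Theorem~\ref{thm:counit} for $X=\Delta^0$ says that the counit $TRC\to C$ is invertible. By \eqref{eq:HK} and Lemma~\ref{lem:L}(b) we have $\Culf(X)\simeq\PSh(TX)$ for all $X$. In particular $\Culf(RC)\simeq\PSh(C)$.
\end{proof}

\section{Sharp maps and the main theorem}

\begin{blanko}[Sharp maps and coverings]
Recall that $p\colon Y\to X$ is \emph{sharp} if
\[
T(X'\times_XY)\longrightarrow TX'\times_{TX}TY
\]
is an equivalence for every $X'\to X$, and is a \emph{covering} if it is also right orthogonal to all $T$-equivalences. Both classes are stable under base change.
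\end{blanko}

\begin{lemma}\label{lem:sharpexp}
If $p\colon Y\to X$ is sharp, then $Tp$ is exponentiable.
\end{lemma}

\begin{proof}
Write $E\to B$ for $Tp$. For a simplicial space $K$, let $\Sigma K$ be the fiber of $TQ_!K\to TQ_!\Delta^0=J_0$ over the apex. The inclusion of the apex is a left fibration, so taking this fiber preserves colimits, and hence so does $\Sigma$. The poset $\Sigma\Delta^k$ consists of the mixed segments, so it is $[k]\times[k]$. The unit $K\to\Sd Q_!K$ induces a functor $LK\to\Sigma K$, which for $K=\Delta^k$ is the diagonal.

A map $K\to\Sd X$ has a transpose $Q_!K\to X$, and this gives a functor $\Sigma K\to B$ extending $LK\to B$. By sharpness $TQ_!K\times_BE\simeq T(Q_!K\times_XY)$, and the right-hand side preserves colimits in $K\in\sS_{/\Sd X}$. Passing to fibers over the apex, we find that
\begin{equation}\label{eq:Sigma}
K\longmapsto\Sigma K\times_BE\quad\text{preserves colimits.}
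\end{equation}

Now let $\sigma\colon[2]\to B$ be given. By Lemma~\ref{lem:L}(c), there are $0<j<n$ and a map $K\to\Sd X$ from the spine $K$ of $\Delta^n$, such that $\sigma$ is equivalent to the restriction of $[n]=LK\to B$ to $\{0<j<n\}$. By (W), $\Sigma K$ is the poset obtained by stacking $n$ squares $[1]\times[1]$, the top of each being the bottom of the next. Let $z_0<\dots<z_n$ be the images of the vertices of $K$. Each is comparable with every element of $\Sigma K$.

Map $\Sigma K$ to $[2]$ by sending $z_j$ to $1$, smaller elements to $0$ and larger ones to $2$. Put $F=\Sigma K\times_BE$. Cutting the spine at the vertex $j$ and applying \eqref{eq:Sigma} gives $F\simeq F_{01}\amalg_{F_1}F_{12}$. By \ref{exp}, the $\infty$-categories of lifted factorizations for $F\to[2]$ are weakly contractible. Those belonging to arrows over $z_0<z_n$ are the $\infty$-categories of lifted factorizations for the base change of $E$ along $\sigma$. So the Conduch\'e criterion is satisfied.
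\end{proof}

\begin{lemma}\label{lem:edge}
For any simplicial map $Y\to\Delta^1$, the arrows $(0,0)\to(0,1)$ and $(1,1)\to(0,1)$ are good for $TY\to\Tw[1]$.
\end{lemma}

\begin{proof}
By symmetry we treat the first. We must show that the inclusion of the part of $TY$ over $\{(0,0)\}$ into the part over $\{(0,0),(0,1)\}$ is initial. These subposets of $\Tw[1]$ are a down-set and an up-set, so their inclusions are exponentiable, and both parts preserve colimits in $Y\in\sS_{/\Delta^1}$. Initial functors form the left class of a factorization system, so they are closed under colimits in the arrow $\infty$-category. We may therefore assume that $Y$ is a simplex. In that case, a segment over $(0,1)$ has a largest subsegment over $(0,0)$, so each $E(u,e)$ has a terminal object.
\end{proof}

\begin{prop}\label{prop:sharp}
If $p\colon Y\to X$ is sharp, then $Tp$ is a right initial fibration.
\end{prop}

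\begin{proof}
By Lemma~\ref{lem:sharpexp} it remains to show that every arrow of $TX$ is good, and we may use Corollary~\ref{cor:good}. Each $n$-simplex of $X$ gives a functor $\Tw[n]\to TX$. We name arrows of $TX$ by their preimages under these functors.

For a $1$-simplex of $X$, the two arrows into $(0,1)$ are good, by sharpness and Lemma~\ref{lem:edge}. For a $2$-simplex, it follows that $(0,0)\to(0,1)$ and $(0,0)\to(0,2)$ are good. Hence so is $(0,1)\to(0,2)$, and symmetrically so is $(1,2)\to(0,2)$. For a $3$-simplex, $(1,2)\to(0,2)\to(0,3)$ is then a composite of good arrows, hence good. Thus every edge of $\Sd X$ is good. By Lemma~\ref{lem:L}(c), so is every arrow of $TX$.
\end{proof}

\begin{theorem}[Theorem~\ref{B}]\label{thm:main}
The adjunction \eqref{eq:adjT} restricts to an adjunction $\Shp(X)\rightleftarrows\RInit(TX)$, whose right adjoint is fully faithful with essential image $\Cov(X)$. The resulting equivalence
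\[
\Cov(X)\simeq\RInit(TX)
\]
commutes with base change. The conservative coverings are the culf maps, and they correspond to the right fibrations as in \eqref{eq:HK}.
\end{theorem}

\begin{proof}
The left adjoint restricts by Proposition~\ref{prop:sharp}. Let $q\colon E\to TX$ be right initial. For every $X'\to X$, Theorem~\ref{thm:counit} over $X'$ and \eqref{eq:bc} show that $T(X'\times_XR_XE)\to TX'\times_{TX}E$ is an equivalence. So $TR_XE\simeq E$, and $R_XE\to X$ is sharp. The adjunction therefore restricts, with invertible counit.

By adjunction, $Rq$ is right orthogonal to the $T$-equivalences. So is its base change $R_XE\to X$, which is thus a covering. Conversely, let $Y\to X$ be a covering. The unit $Y\to R_XTY$ is a $T$-equivalence, by a triangle identity. As a map between coverings of $X$, it is also right orthogonal to the $T$-equivalences. It is thus orthogonal to itself, hence invertible. Compatibility with base change is \eqref{eq:bc}.

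By Lemma~\ref{lem:L}(b) and \ref{slicing}, the restriction of $R_X$ to right fibrations is identified with that of $G_X$. By \ref{recover}, the culf maps are therefore exactly the coverings corresponding to right fibrations, and they are conservative.

Finally let $p$ be a conservative covering. Its base change to any $\Delta^1\to X$ is culf: it comes from a presheaf on $\Sub_1$, and precomposing a map $[n]\to[1]$ with an active map does not change its image. By sharpness, $Tp$ becomes a right fibration over each $T\Delta^1\to TX$. Every object of $TX$ is in the essential image of one of these functors, so the fibers of $Tp$ are $\infty$-groupoids. By \ref{good}, $Tp$ is a right fibration, and so $p$ is culf.
\end{proof}

\begin{theorem}[Optimality]\label{thm:optimal}
A functor $q\colon E\to TX$ is a right initial fibration if and only if, for every $X'\to X$, the counit of $T_{X'}\dashv R_{X'}$ is invertible at $TX'\times_{TX}E$.

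Consequently, the right initial fibrations form the largest class of functors which is stable under base change and on which the counit of \eqref{eq:adjT} is invertible for all $X$.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{thm:counit}. For the other, \eqref{eq:bc} shows that the hypothesis amounts to saying that $TR_XE\simeq E$ and that $R_XE\to X$ is sharp. Proposition~\ref{prop:sharp} then shows that $q$ is right initial. The last assertion follows, because every $\infty$-category is of the form $TX$ by Corollary~\ref{cor:global}.
\end{proof}

\begin{blanko}[Examples]
For the left fibration $\{(0,1)\}\to\Tw[1]$, the simplicial space $R_{\Delta^1}E$ is empty. So the counit can fail to be invertible at an exponentiable functor, and even at a conservative one.

For the inclusion $\Tw\{0,2\}\to\Tw[2]$ we have $R_{\Delta^2}E=\Delta^{\{0,2\}}$. Here the counit is invertible although the functor is not exponentiable. So base change cannot be omitted from Theorem~\ref{thm:optimal}. We do not classify the functors at which the counit is invertible over a single $X$.
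\end{blanko}

\section{Decomposition spaces and exponentiable functors}

\begin{blanko}[Intervals]\label{intervals}
Let $X$ be a Rezk complete decomposition space, for instance an $\infty$-category. Then $\Sd X$ is an $\infty$-category \cite[Proposition 9.12]{HK}, so $TX=\Sd X$. The \emph{interval} $I(f)$ of an edge $f$ has as its $n$-simplices the $(n+2)$-simplices of $X$ with long edge $f$. It is a Segal space with an initial and a terminal object, and it has a natural culf map to $X$ sending the arrow between these objects to $f$ \cite[\S3]{GKT3}. It is Rezk complete by \cite[Proposition 9.10]{HK}.

Hence $\Tw I(f)\to\Sd X$ is a right fibration whose domain has a terminal object lying over $f$. This gives an equivalence, natural in $(X,f)$,
\begin{equation}\label{eq:slice}
\Tw I(f)\simeq(\Sd X)_{/f}.
\end{equation}
\end{blanko}

\begin{lemma}\label{lem:twexp}
If $g\colon C\to D$ is an exponentiable functor, then so is $\Tw(g)$.
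\end{lemma}

\begin{proof}
Factor $\Tw(g)$ as
\[
\Tw C\longrightarrow(C\op\times C)\times_{D\op\times D}\Tw D\longrightarrow\Tw D.
\]
The first functor is a map between left fibrations over $C\op\times C$, hence a left fibration. The second is a base change of the exponentiable functor $g\op\times g$.
\end{proof}

\begin{theorem}[Theorem~\ref{C}]\label{thm:decomp}
For a map $p\colon Y\to X$ of Rezk complete decomposition spaces, the following are equivalent.
\begin{enumerate}
\item The map $p$ is sharp.
\item The functor $\Sd(p)$ is a right initial fibration.
\item For each edge $f$ of $Y$, the fibers of $I(f)\to I(pf)$ are weakly contractible.
\item The functor $\Sd(p)$ is exponentiable.
\end{enumerate}
If $X$ and $Y$ are $\infty$-categories, these conditions hold if and only if $p$ is exponentiable.
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is Proposition~\ref{prop:sharp}.

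Assume (2). By \eqref{eq:slice}, the fibers of $\Tw I(f)\to\Tw I(pf)$ are weakly contractible. If $F$ is the fiber of $I(f)\to I(pf)$ over $z$, then the fiber over $\id_z$ is $\Tw F$, since $\Sd$ preserves pullbacks. As $F$ and $\Tw F$ have the same classifying space, (3) follows.

Assume (3). Let $g$ be an arrow of $I(f)$, with images $g'$ in $I(pf)$ and $\bar g$ in $Y$. Culf maps preserve intervals \cite[Lemma 3.9]{HK}, so $I(g)\to I(g')$ is identified with $I(\bar g)\to I(p\bar g)$. Its fibers are the $\infty$-categories of lifted factorizations of $g$, and they are weakly contractible. Thus $I(f)\to I(pf)$ is exponentiable. By Lemma~\ref{lem:twexp} and \eqref{eq:slice}, so is $(\Sd Y)_{/f}\to(\Sd X)_{/pf}$. Lifted factorizations of an arrow with target $f$ can be computed in these slices, so (4) holds.

Assume (4). For any $X'\to X$, Lemma~\ref{lem:L}(a) gives
\[
T(X'\times_XY)=L(\Sd X'\times_{\Sd X}\Sd Y)\simeq TX'\times_{TX}TY,
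\]
which is (1).

For $\infty$-categories, (3) is the Conduch\'e criterion for $p$.
\end{proof}

\begin{blanko}[Remark]
An exponentiable functor $Y\to X$ need not be a covering. Its reflection into $\Cov(X)$ is $R_X\Tw Y$. For example, $\Delta^1\to\Delta^0$ reflects to $R\Tw[1]$, which has three vertices. For culf maps the reflection changes nothing, and this is why no localization appears in \eqref{eq:HK}.
\end{blanko}

\end{document}
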